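# A short proof that Connected Vertex Cover is polynomial on $(sP_1+P_5)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Paesani and Paulusma proved that, for every fixed $s$, a minimum-weight connected vertex cover of an $(sP_1+P_5)$-free graph can be found in polynomial time. We give a proof consisting of two short lemmas on $P_5$-free graphs and an induction on $s$. It also lowers the exponent of the running time from cubic in $s$ to linear in $s$.

## 1. Introduction

A vertex cover is *connected* if it induces a connected subgraph. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. The graph $sP_1+P_5$ consists of a five-vertex path and $s$ isolated vertices. We prove the following theorem.

**Theorem 1.** Fix $s\ge 0$. Given an $n$-vertex $(sP_1+P_5)$-free graph with non-negative vertex weights, one can find a minimum-weight connected vertex cover, or decide that none exists, in time $O(n^{4s+17})$.

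### Previous work

Polynomial-time solvability, with or without weights, is due to Johnson, Paesani and Paulusma [3]. The arXiv version of their paper gives the bound $O(n^{21s^3+26})$. Their proof has fifteen lemmas. It uses the Bacsó–Tuza dominating clique theorem and edge contractions to reach an auxiliary completion problem. That problem is solved by splitting the solutions into two types, applying two reduction rules and analysing the remaining cases.

Dabrowski et al. [2] adapted the same proof to covers that must contain a prescribed set. I know of no other proof. Both papers note that the usual way of passing from $H$-free to $(P_1+H)$-free graphs does not work for connected vertex covers.

### What is new

Call a vertex set *connected* if it is non-empty and induces a connected subgraph. For a set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ *dominates* $Y$ if $Y\subseteq N[X]$. We need two further definitions.

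- A **piece** of a graph is a connected set $C$ such that $N(C)$ is independent.
- A **core** of $C$ is a connected subset of $C$ that dominates $C$.

Every non-empty connected vertex cover is a piece. The new result is the following.

**Theorem 2.** Fix $s\ge0$. Given an $n$-vertex $(sP_1+P_5)$-free graph $G$, one can compute in time $O(n^{3s+5})$ a list $\mathcal L_s(G)$ of $O(n^{3s+3})$ vertex sets that includes a core of every piece of $G$.

Once a core is fixed, connectivity is automatic and only an ordinary vertex cover problem remains. Stating the theorem for all pieces is what makes induction on $s$ possible. The proof of Theorem 2 uses no outside results.

To deduce Theorem 1 we use one outside result, which [3] also uses.

**Theorem A** (Lokshtanov, Vatshelle and Villanger [4]). In an $n$-vertex $P_5$-free graph with non-negative vertex weights, a maximum-weight independent set can be found in time $O(n^{14})$.

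Some such ingredient is unavoidable. Adding a universal vertex to a $P_5$-free graph keeps it $P_5$-free. If the graph has an edge, a smallest connected vertex cover of the new graph has exactly one more vertex than a smallest vertex cover of the old one. So Theorem 1 itself yields a polynomial-time algorithm for maximum independent set in $P_5$-free graphs.

### Credit for ideas

Lemma 3 is essentially due to Bacsó and Tuza [1]; we include a direct proof. The two induced paths in Lemma 4 are analogous to those behind the pseudo-dominating pairs and triples of [3]. That paper also finishes by solving Vertex Cover once a connected dominating set is fixed. Taking a maximal connected non-dominating set, as we do in the induction step, is a standard device.

## 2. Two lemmas on $P_5$-free graphs

**Lemma 3.** Let $G$ be a connected $P_5$-free graph, and let $Q$ be the set of vertices that are within distance $2$ of every vertex. Then $Q$ is connected and dominates $V(G)$.

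*Proof.* A *cutset* is a vertex set whose deletion leaves at least two components. Let $Z$ be an inclusion-minimal cutset. Then $Z\ne\emptyset$, and every vertex of $Z$ has a neighbour in every component of $G-Z$. We claim that $Z\subseteq Q$.

Suppose that $z\in Z$ is at distance at least $3$ from a vertex $v$. Choose a component $A$ of $G-Z$ with $v\in N[A]$. A shortest $z$–$v$ path in $G[A\cup\{z,v\}]$ is induced and has at least four vertices. Let $u$ be a neighbour of $z$ in another component of $G-Z$. Then $u$ has no neighbour in $A$, and $u$ is not adjacent to $v$ because $z$ and $v$ have no common neighbour. So $u$ extends the path to an induced path on at least five vertices, a contradiction.

Thus every cutset meets $Q$. In particular $Q\neq\emptyset$: either $G$ has a cutset, or $G$ is complete and $Q=V(G)$. Every set containing $Q$ is therefore connected, since its complement is not a cutset. Applying this to $Q$, and to $Q\cup\{v\}$ for each vertex $v$, proves the lemma. ∎

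**Lemma 4.** Let $C$ be a connected set in a $P_5$-free graph $G$, let $a\in N(C)$, and let $W=N(a)\cap C$. Then there are $b,c\in C$, possibly equal, such that $W\cup\{b,c\}$ is connected.

*Proof.* If $W$ is connected, take $b=c\in W$. Otherwise, for $v\in C\setminus W$, let $T(v)$ be the set of components of $G[W]$ in which $v$ has a neighbour. Since $C$ is connected, every component lies in some $T(v)$.

Choose $b\in C\setminus W$ with $|T(b)|$ maximum. If $T(b)$ contains every component, take $c=b$. Otherwise choose $c\in C\setminus W$ with $T(c)\not\subseteq T(b)$. By the choice of $b$, we also have $T(b)\not\subseteq T(c)$. Let $u$ be a neighbour of $b$ in a component from $T(b)\setminus T(c)$, and let $v$ be a neighbour of $c$ in a component from $T(c)\setminus T(b)$.

The vertices $b$ and $c$ are adjacent, since otherwise $b,u,a,v,c$ is an induced path. Every component lies in $T(b)\cup T(c)$, since a vertex $w$ of any other component would give an induced path $c,b,u,a,w$. Hence $W\cup\{b,c\}$ is connected. ∎

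## 3. Proof of Theorem 2

We use induction on $s$.

### The case $s=0$

By treating each component separately, we may assume that $G$ is connected. Let $\mathcal L_0(G)$ consist of

- the set $Q$ from Lemma 3, and
- for all $a,b,c\in V(G)$, the vertex set of the component of $G[N(a)\cup\{b,c\}]$ that contains $b$.

These are $O(n^3)$ sets, and they can be computed in time $O(n^5)$. Let $C$ be a piece.

Suppose first that $Q\cap N(C)=\emptyset$. Since $Q$ dominates $C$, it meets $C$. Since $Q$ is connected and avoids $N(C)$, it lies inside $C$. So $Q$ is a core of $C$.

Otherwise choose $a\in Q\cap N(C)$, and let $W=N(a)\cap C$. As $N(C)$ is independent, $N(a)$ is disjoint from $N(C)$. Every vertex of $C\setminus W$ has a common neighbour with $a$, because $a\in Q$. This neighbour lies in $N[C]\cap N(a)=W$. So $W$ dominates $C$, and Lemma 4 gives $b,c\in C$ such that $D=W\cup\{b,c\}$ is a core of $C$.

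The set $N(a)\cup\{b,c\}$ avoids $N(C)$ and meets $C$ exactly in $D$. Hence $D$ is the component of $G[N(a)\cup\{b,c\}]$ that contains $b$, and $D$ is on the list.

### The induction step

Let $s\ge1$. For each vertex $x$, the graph $G-N[x]$ is $((s-1)P_1+P_5)$-free. Let $\mathcal L_s(G)$ consist of all singletons and all sets
$$D\cup\{x,y,z\}\qquad\text{with } x,y,z\in V(G)\text{ and } D\in\mathcal L_{s-1}(G-N[x]).$$
This multiplies the bounds on size and time by $O(n^3)$, as required.

Let $C$ be a piece. If $C$ is a clique, any one of its vertices forms a core. Otherwise some vertex of $C$ does not dominate $C$, so we can choose an inclusion-maximal connected set $B\subseteq C$ that does not dominate $C$. Partition $C$ into
$$B,\qquad M=C\cap N(B),\qquad F=C\setminus N[B].$$
Here $F\neq\emptyset$ by the choice of $B$, and $M\ne\emptyset$ because $C$ is connected. For each $y\in M$, the connected set $B\cup\{y\}$ dominates $C$, by maximality. So *every vertex of $M$ is adjacent to every vertex of $F$*.

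Choose $x\in F$, $y\in M$, and a neighbour $z\in B$ of $y$. The set $N[x]$ avoids $B$ and contains $M$. Hence all neighbours of $B$ in $G-N[x]$ lie in the independent set $N(C)$, and so $B$ is a piece of $G-N[x]$. By induction, $\mathcal L_{s-1}(G-N[x])$ contains a core $D$ of $B$.

The set $D\cup\{x,y,z\}$ is on the list and lies inside $C$. It is connected, because $z\in N[D]$ and $z,y,x$ is a path. It dominates $C$, because $D$ dominates $B$, $x$ dominates $M$, and $y$ dominates $F$. So it is a core of $C$. ∎

## 4. Proof of Theorem 1

We first recall the standard way to find a minimum-weight vertex cover of an $(sP_1+P_5)$-free graph. It is the complement of a maximum-weight independent set. For $s\ge 1$, try each vertex $x$ as a member of the independent set and recurse on $G-N[x]$, which is $((s-1)P_1+P_5)$-free. For $s=0$, use Theorem A. This takes time $O(n^{s+14})$.

Now let $G$ be the input graph. We may assume that $G$ has an edge, so every connected vertex cover is a piece. For each connected set $D\in\mathcal L_s(G)$, we find a minimum-weight vertex cover $S$ of $G$ subject to
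$$D\subseteq S\subseteq N[D].\tag{$*$}$$
To do so, let $U=V(G)\setminus N[D]$. If $U$ is not independent, no such cover exists. Otherwise the covers satisfying $(*)$ are exactly the sets $D\cup N(U)\cup S'$, where $S'$ is a vertex cover of $G-(D\cup N[U])$. So one ordinary vertex cover computation in an induced subgraph of $G$ suffices.

Output the lightest cover found over all $D$. If none is found, report that $G$ has no connected vertex cover.

Every cover found is connected, because it contains the connected set $D$ and is dominated by it. Conversely, by Theorem 2, every connected vertex cover satisfies $(*)$ for some connected $D\in\mathcal L_s(G)$. So the output is correct. The total time is $O(n^{3s+3}\cdot n^{s+14})=O(n^{4s+17})$. ∎

## 5. Two remarks

**Prescribed vertices.** The same proof solves the version in [2], where the cover must contain a given set $R$. In Section 4, discard $D$ if $R$ meets $U$. Otherwise take $D\cup N(U)\cup R$ together with a minimum-weight vertex cover of $G-(D\cup N[U]\cup R)$.

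**A limit of the method.** Theorem 2 fails for $(P_2+P_3)$-free graphs, and hence for $P_6$-free graphs. These are the two classes asked about in [3].

Take $k\geq2$ disjoint triangles and add a vertex $v$ adjacent to exactly two vertices of each. Every induced $P_3$ contains $v$, and the non-neighbours of $v$ are independent, so the graph is $(P_2+P_3)$-free. Omitting one neighbour of $v$ from each triangle gives $2^k$ connected vertex covers, each inducing a subdivided star. A core of such a cover must contain all $k$ remaining neighbours of $v$. So no two of these covers share a core.
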